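# The difference operator is a right adjoint: a short proof of Paré's Newton summation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** On taut endofunctors of **Set**, the difference operator $\Delta F(X)=F(X+1)\setminus F(X)$ is right adjoint to multiplication by the identity functor. Hence $\Delta^nF(\emptyset)$ is the set of taut transformations $(-)^n\to F$. Together with a short lemma on colimits, this reduces Paré's Newton summation theorem to the Yoneda lemma. No normal form for the Newton sum is needed. The same adjunction gives Paré's lax chain rule as the transpose of a composite of two counits.

## 1. Introduction

### The theorem

Following Manes [6], a functor $F\colon\mathbf{Set}\to\mathbf{Set}$ is *taut* if it preserves pullbacks along injections. A natural transformation is *taut* if its naturality squares at injections are pullbacks. These form a category $\mathbf{Taut}$. No size restriction is placed on the functors, and all bijections between collections of transformations below are given by explicit formulas.

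A taut functor preserves injections, since a map is injective exactly when its pullback along itself is trivial. So we may put
$$\Delta F(X)=F(X+1)\setminus FX .$$

Let $\mathbf{Surj}$ be the category of the sets $n=\{1,\dots,n\}$, $n\ge 0$, and surjections. For taut $F$, put
$$\Delta^*F(n)=(\Delta^nF)(\emptyset)\subseteq F(n).$$
A surjection $e$ is to act by the restriction of $Fe$, and a taut transformation $t$ by the restriction of $t_n$.

The *Newton sum* of a functor $G\colon\mathbf{Surj}\to\mathbf{Set}$ is its left Kan extension along $\mathbf{Surj}\to\mathbf{Set}$:
$$\widetilde G(X)=\int^{n\in\mathbf{Surj}}X^n\times G(n).$$
Its elements are classes $[n,a,f]$ with $a\in G(n)$ and $f\colon n\to X$. The relations are $[m,b,fe]=[n,Ge(b),f]$ for surjections $e\colon m\to n$ and $b\in G(m)$.

**Theorem (Newton summation; Paré [7, §5]).** *These formulas define functors*
$$\widetilde{(-)}\colon\mathbf{Set}^{\mathbf{Surj}}\to\mathbf{Taut},\qquad \Delta^*\colon\mathbf{Taut}\to\mathbf{Set}^{\mathbf{Surj}},$$
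*and the following hold.*

**I.** *The map $\eta_G\colon G\to\Delta^*\widetilde G$, $a\mapsto[n,a,\mathrm{id}_n]$, is an isomorphism, natural in $G$.*

**II.** *$\widetilde{(-)}$ is left adjoint to $\Delta^*$, with unit $\eta$.*

### Previous work

This is the main theorem of [7]. The proof there has four stages.

1. Describe $\Delta^nF$ explicitly through auxiliary operators $D_A$ satisfying $D_AD_B\cong D_{A+B}$, and check that surjections act on it.
2. Find a normal form for the elements of $\widetilde G(X)$, by taking image factorizations and shortening zigzags.
3. Use the normal form to check that $\widetilde{(-)}$ takes values in $\mathbf{Taut}$.
4. Use both descriptions in three element chases, one for I and one for each direction of II.

Earlier, Szawiel and Zawadowski [10, Theorem 2.2] identified the Newton sums with the finitary taut functors, working with an explicit series indexed by injections modulo permutations. As Paré notes, this is essentially Part I. Lenke, Milius and Urbat [5, Theorem 7.12] recently proved the characterization of finitary taut functors using their "relevance sets" and the normal form $\widetilde G(X)\cong\coprod_{A\subseteq X}G(A)$ for finite $X$. Paré's sequel [8] extends the theorem to functors between presheaf categories, with the help of a "Boolean" factorization system.

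### What is new

The theorem is Paré's. The contribution here is the adjunction
$$(-)\times\mathrm{Id}\ \dashv\ \Delta\qquad\text{on }\mathbf{Taut}$$
(Lemma 1), which I have not found in the literature, and the proof it makes possible.

The only substantive checks are two short lemmas, and neither mentions surjections, iterated differences or Newton sums. The descriptions in stages 1 and 2 are never needed. Stages 3 and 4 become formal: the theorem is a nerve–realization adjunction in the sense of Kan [4]. The proof, in Sections 2–4, assumes only the Yoneda lemma and the presentation of a set-valued functor as a colimit of representables.

Section 5 is not needed for the theorem. It shows that the same argument gives short proofs of the Szawiel–Zawadowski characterization and of the other main result of [7], the lax chain rule.

Lemma 1 is modelled on the adjoint descriptions of the *derivative* of species (Rajan [9]) and of containers (Abbott, Altenkirch, Ghani and McBride [1]; see also Joram and Veltri [3]). Its first step is the standard exponential formula $F^{\mathrm{Id}}\cong F(-+1)$, used for example in [2]. I claim no novelty for Lemma 2. It is proved in [7] for confluent diagrams, and closure under all colimits appears in [8].

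## 2. Tautness in terms of elements

If $F$ preserves injections and $U\subseteq X$, we regard $FU$ as a subset of $FX$. Natural transformations respect these identifications, so we usually omit their subscripts. Every pullback along an injection is isomorphic to an inverse-image square. The definitions therefore read as follows.

**(F)** $F$ is taut iff it preserves injections and, for all $f\colon X\to Y$, $V\subseteq Y$ and $y\in FX$,
$$Ff(y)\in FV\iff y\in F(f^{-1}V).$$

**(N)** A natural transformation $t\colon H\to F$ between taut functors is taut iff, for all $U\subseteq X$ and $y\in HX$,
$$t(y)\in FU\iff y\in HU.$$

Clearly $\mathrm{Id}$ is taut, and so are finite products of taut functors or of taut transformations.

We check that $\Delta$ is an endofunctor of $\mathbf{Taut}$. For $f\colon X\to Y$ we have $(f+1)^{-1}Y=X$. So for $z\in F(X+1)$, (F) gives
$$F(f+1)(z)\in\Delta F(Y)\iff z\in\Delta F(X).$$
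Thus $\Delta F$ is a subfunctor of $F(-+1)$. Taking $f$ to be an inclusion gives
$$\Delta F(U)=\Delta F(X)\cap F(U+1)\qquad(U\subseteq X).\tag{D}$$
A taut $t\colon H\to F$ restricts to $\Delta t\colon\Delta H\to\Delta F$, by (N) for $X\subseteq X+1$. By (D), conditions (F) for $\Delta F$ and (N) for $\Delta t$ are instances of the same conditions for $F$ and $t$.

## 3. Two lemmas

Write $*$ for the added point of $X+1$, and $j\colon X\to X+1$ for the inclusion. For $x\in X$, let $r_x\colon X+1\to X$ fix $X$ and send $*$ to $x$.

**Lemma 1.** *For taut $H$ and $F$ there is a natural bijection*
$$\mathbf{Taut}(H\times\mathrm{Id},F)\cong\mathbf{Taut}(H,\Delta F),\qquad t\leftrightarrow s,$$
*given, for $y\in HX\subseteq H(X+1)$ and $x\in X$, by*
$$s(y)=t(y,*),\qquad t(y,x)=Fr_x(s(y)).$$

*Proof.* First ignore tautness. The formulas give a bijection between natural transformations $t\colon H\times\mathrm{Id}\to F$ and $s\colon H\to F(-+1)$. Indeed, they produce natural families because $f+1$ extends $f$, fixes $*$, and satisfies $r_{f(x)}(f+1)=fr_x$. They are mutually inverse by naturality of $t$ at $r_x$ and of $s$ at $j$, since $r_xj=\mathrm{id}_X$ and $r_*(j+1)=\mathrm{id}_{X+1}$. The formulas are visibly natural in $H$ and $F$.

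Suppose $t$ is taut. For $W\subseteq X+1$, (N) gives
$$s(y)\in FW\iff y\in HW\ \text{ and }\ *\in W.$$
Taking $W=X$ shows that $s(y)\in\Delta F(X)$. Taking $W=U+1$ with $U\subseteq X$, and applying (F) to $j$, shows that $s(y)\in F(U+1)$ iff $y\in HU$. By (D), $s\colon H\to\Delta F$ is taut.

Conversely, suppose $s\colon H\to\Delta F$ is taut, and let $U\subseteq X$. By (F),
$$t(y,x)\in FU\iff s(y)\in F(r_x^{-1}U).$$
If $x\notin U$, then $r_x^{-1}U\subseteq X$, and the right side fails because $s(y)\notin FX$. If $x\in U$, then $r_x^{-1}U=U+1$, and by (D) and (N) the right side holds iff $y\in HU$. So $t(y,x)\in FU$ iff $(y,x)\in HU\times U$, and $t$ is taut. ∎

**Lemma 2.** *Let $(F_i)$ be a small diagram in $\mathbf{Taut}$, and let $c_i\colon F_i\to C$ be its pointwise colimit. Then this cocone lies in $\mathbf{Taut}$ and is a colimit there. Moreover, $\Delta c_i\colon\Delta F_i\to\Delta C$ is again a pointwise colimit.*

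*Proof.* Let $U\subseteq X$. The transition maps are taut, so by (N) the diagram of sets $(F_iX)$ is the disjoint union of the subdiagrams $(F_iU)$ and $(F_iX\setminus F_iU)$. Colimits commute with disjoint unions, so
$$CX=CU\ \sqcup\ \operatorname*{colim}_i\,(F_iX\setminus F_iU).\tag{1}$$
Hence $C$ preserves injections, and $c_i(y)\in CU$ iff $y\in F_iU$.

Every element of $CX$ has the form $c_i(y)$. For $f\colon X\to Y$ and $V\subseteq Y$,
$$Cf(c_iy)\in CV\iff F_if(y)\in F_iV\iff y\in F_i(f^{-1}V)\iff c_iy\in C(f^{-1}V).$$
So $C$ and the $c_i$ are taut. If $F$ is taut and $t\colon C\to F$ has every $tc_i$ taut, then
$$t(c_iy)\in FU\iff y\in F_iU\iff c_iy\in CU,$$
so $t$ is taut. Thus $C$ is the colimit in $\mathbf{Taut}$. The last assertion is (1) for the inclusion $X\subseteq X+1$. ∎

## 4. Proof of the theorem

**Step 1: iterated differences are representable.** Let $P_n(X)=X^n$, so that $P_{n+1}=P_n\times\mathrm{Id}$. Every natural transformation from $P_0$ to a taut functor is taut: its value comes from the empty set, so both sides of (N) always hold. Applying Lemma 1 $n$ times gives
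$$\mathbf{Taut}(P_n,F)\cong\mathbf{Taut}(P_0,\Delta^nF)\cong(\Delta^nF)(\emptyset).\tag{2}$$
Each application substitutes a new point for one variable. So (2) sends $t$ to $t(1,\dots,n)=t(\mathrm{id}_n)$. In other words, it is the restriction of the Yoneda bijection $\mathrm{Nat}(P_n,F)\cong F(n)$.

When $F=P_m$, the element $e\colon m\to n$ of $P_m(n)$ corresponds to $P_e\colon P_n\to P_m$, $f\mapsto fe$. By (N), $P_e$ is taut iff $fe$ and $f$ always have the same image, that is, iff $e$ is surjective.

The Yoneda bijection turns precomposition with $P_e$ into $Fe$, and postcomposition with $t$ into $t_n$. Since taut transformations compose, $\Delta^*$ is a well-defined functor. Moreover
$$\Delta^*F\cong\mathbf{Taut}(P_{(-)},F),\qquad \Delta^*P_m=\mathbf{Surj}(m,-),\tag{3}$$
naturally in $F$ and $m$.

**Step 2: take colimits.** Given $G$, consider the category of pairs $(n,a)$ with $a\in G(n)$, with an arrow $(n,Ge(b))\to(m,b)$ for each surjection $e\colon m\to n$. Over this category we have pointwise colimits
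$$G\cong\operatorname*{colim}_{(n,a)}\mathbf{Surj}(n,-),\qquad \widetilde G=\operatorname*{colim}_{(n,a)}P_n .$$
The first is the usual presentation by representables. The second is the definition of $\widetilde G$, with cocone $c_{n,a}(f)=[n,a,f]$.

The transition maps $P_e$ are taut. So by Lemma 2, $\widetilde G$ is taut and is the colimit in $\mathbf{Taut}$. For $u\colon G\to G'$, each $\widetilde u\,c_{n,a}=c_{n,u(a)}$ is taut, and hence so is $\widetilde u$. Thus $\widetilde{(-)}$ is a functor into $\mathbf{Taut}$.

Iterating Lemma 2 shows that each $F\mapsto(\Delta^kF)(\emptyset)$ preserves colimits, and hence so does $\Delta^*$. By (3),
$$G\ \cong\ \operatorname*{colim}_{(n,a)}\mathbf{Surj}(n,-)\ =\ \operatorname*{colim}_{(n,a)}\Delta^*P_n\ \cong\ \Delta^*\widetilde G .$$
This isomorphism sends $a$ to $c_{n,a}(\mathrm{id}_n)$. It is therefore $\eta_G$, which is natural in $G$ by its formula. This proves I.

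Again by (3),
$$\mathbf{Taut}(\widetilde G,F)\ \cong\ \lim_{(n,a)}\mathbf{Taut}(P_n,F)\ \cong\ \lim_{(n,a)}\Delta^*F(n)\ \cong\ \mathrm{Nat}(G,\Delta^*F).$$
This bijection sends $t$ to the map $a\mapsto t[n,a,\mathrm{id}_n]$, which is $\Delta^*t\circ\eta_G$. So it is natural in $G$ and $F$, with unit $\eta$. This proves II. ∎

## 5. Two further consequences

### Convergence

A functor is *finitary* if it preserves filtered colimits.

**Corollary 3** (cf. [10, Theorem 2.2]). *For every taut $F$, the counit $t\colon\widetilde{\Delta^*F}\to F$ is bijective at finite sets. It is an isomorphism iff $F$ is finitary. Hence $\mathbf{Set}^{\mathbf{Surj}}$ is equivalent to the full subcategory of finitary functors in $\mathbf{Taut}$.*

*Proof.* By I and a triangle identity, $\Delta^*t$ is invertible. That is, $(\Delta^kt)_0$ is bijective for all $k$. The map $(\Delta^kt)_{n+1}$ is the disjoint union of $(\Delta^kt)_n$ and $(\Delta^{k+1}t)_n$. By induction on $n$, every $(\Delta^kt)_n$ is bijective. The case $k=0$ is the first claim.

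Newton sums are finitary, being colimits of the $P_n$, and every set is the filtered union of its finite subsets. This gives the second claim. The third follows from it and the theorem. ∎

### The lax chain rule

For $z\in\Delta F(X)$, let $\phi_z\colon FX+1\to F(X+1)$ be the inclusion on $FX$ and send $*$ to $z$. It is injective because $z\notin FX$.

**Corollary 4** (Paré [7, §3.3]). *For taut $F$ and $H$, the formula $\gamma(w,z)=H\phi_z(w)$ defines a taut natural monomorphism*
$$\gamma_{H,F}\colon(\Delta H\circ F)\times\Delta F\to\Delta(HF).$$
*It is natural in $H$ and $F$ with respect to taut transformations. It is also associative and unital:*
$$\gamma_{K,HF}(v,\gamma_{H,F}(w,z))=\gamma_{KH,F}(\gamma_{K,H}(v,w),z),$$
$$\gamma_{\mathrm{Id},F}(*,z)=z,\qquad\gamma_{H,\mathrm{Id}}(w,*)=w .$$

*Proof.* Write $z\cdot x=Fr_x(z)$ for the counit $\varepsilon_F\colon\Delta F\times\mathrm{Id}\to F$ of Lemma 1. Composites of taut functors are taut, as are whiskerings of taut transformations by taut functors; both facts are immediate from the definitions. So the composite
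$$(\Delta H\circ F)\times\Delta F\times\mathrm{Id}\xrightarrow{\,1\times\varepsilon_F\,}(\Delta H\times\mathrm{Id})\circ F\xrightarrow{\,\varepsilon_HF\,}HF$$
is taut. By Lemma 1 there is a unique taut $\gamma$ with
$$\gamma(w,z)\cdot x=w\cdot(z\cdot x).\tag{4}$$
Evaluate (4) over $X+1$ with $x=*$. Since $r_*(j+1)=\mathrm{id}$, it becomes $\gamma(w,z)=w\cdot z$. This equals $H\phi_z(w)$, because $r_z$ restricts to $\phi_z$ on $FX+1$.

By Lemma 1, each required identity may be checked after applying $(-)\cdot x$. Both sides of the associative law give $v\cdot(w\cdot(z\cdot x))$. The unit laws follow from $*\cdot x=x$.

For naturality, take taut $t\colon F\to F'$ and $u\colon H\to H'$, with horizontal composite $u\circ t\colon HF\to H'F'$. Put $w'=\Delta u\bigl((\Delta H)(t_X)(w)\bigr)$. The counit is natural in both the functor and the set, so
$$(u\circ t)\bigl(w\cdot(z\cdot x)\bigr)=w'\cdot t(z\cdot x)=w'\cdot(\Delta t(z)\cdot x).$$
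This is the transpose of the required equation $\Delta(u\circ t)(\gamma(w,z))=\gamma(w',\Delta t(z))$.

Finally, suppose $\gamma(w,z)=\gamma(w_1,z_1)$. Then $H\phi_z(w)\in H(FX\cup\{z_1\})$. If $z\ne z_1$, (F) gives $w\in H(FX)$, contradicting $w\in\Delta H(FX)$. So $z=z_1$, and then $w=w_1$ because $H\phi_z$ is injective. ∎
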